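\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The critical module of a map on an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10, 05C25; Secondary 05C30, 05C50, 05C85}
\keywords{critical group, Laplacian, map, Matrix--Tree Theorem, non-orientable surface, Pfaffian, quasi-tree}

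\begin{document}

\begin{abstract}
Merino, Moffatt and Noble associated with each map on an orientable surface a critical group, whose order is the number of spanning quasi-trees. We extend this theory to all closed surfaces. With a rooted map we associate a module, the cokernel of a twisted Laplacian, over a ring depending only on the surface. On an orientable surface it specialises to two copies of the critical group.

On every surface, orientable or not, a fixed linear functional turns the order of this module, which is a single Pfaffian, into the number of spanning quasi-trees. The same Pfaffian determines the number of quasi-trees in each isotopy class.

It follows that the spanning quasi-trees of a map with $m$ edges and Euler genus $k$ can be counted in time $m^{O(k)}$. Thus this problem, which is \#P-complete in general, can be solved in polynomial time on each fixed surface.
\end{abstract}

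\maketitle

\section{Introduction}

The critical group of a connected graph is the cokernel of its reduced Laplacian, and it has as many elements as the graph has spanning trees. Merino, Moffatt and Noble~\cite{MMN} found its counterpart for a \emph{map}, that is, a graph cellularly embedded in a closed surface. When the surface is orientable they construct a finite abelian group $K(\bG)$ whose order is the number of \emph{spanning quasi-trees} of the map $\bG$. These are the spanning subgraphs whose neighbourhood in the surface has one boundary circle. Behind this equality is their Matrix--Quasi-tree Theorem, which expresses that number as a determinant. Baker, Ding and Kim~\cite{BDK} extended the group to regular orthogonal matroids and gave it a canonical action on the quasi-trees. T\'othm\'er\'esz~\cite{Tot} identified this action with a sandpile action.

Quasi-trees make sense on every surface, and there has been a sustained effort to remove the hypothesis of orientability. Deng, Jin and Yan~\cite{DJY} obtained a determinant for one-vertex maps with one non-orientable loop. Ding and Kim~\cite{DK} obtained one for the larger class of pseudo-orientable maps, and also found maps whose quasi-trees are not recorded by the principal minors of any real matrix. Whistler~\cite{Whi} observed that the group of~\cite{BDK} is available whenever a certain lift of the delta-matroid of the map is regular. The question of exactly when a suitable matrix exists is pursued in~\cite{DY,DZ,Whi}. Every non-orientable surface carries maps outside the three classes just mentioned (see Section~\ref{sec:example}). For arbitrary maps there is a symbolic formula~\cite{DJYY} that encodes the quasi-trees, but Whistler~\cite{Whi} proved that counting them is \#P-complete. So, unless $\mathrm{FP}=\#\mathrm{P}$, one cannot efficiently assign to every map an integer matrix whose cokernel has the right order.

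In this paper we obtain a theory that applies to all maps by letting the ring of coefficients depend on the surface. The critical group is replaced by a \emph{critical module}, from which $K(\bG)$ can be recovered in the orientable case. In all cases the order of the module yields the number of spanning quasi-trees, and on a fixed surface it does so in polynomial time. On the projective plane polynomial time is easy to achieve, since a quasi-tree is a spanning tree or the complement of a spanning tree of the dual. We know of no earlier polynomial-time method for any other non-orientable surface. The precise statement is Theorem~\ref{thm:main}.

Our method builds on the bundle Laplacian of Forman~\cite{For} and Kenyon~\cite{Ken}. Kenyon showed that an $\SL_2$-connection enumerates the spanning subgraphs with one cycle in each component. He also showed that their isotopy classes can be separated, using a linear independence theorem of Fock and Goncharov~\cite{FG}; see also Kenyon and Wilson~\cite{KW}. A quasi-tree may have many independent cycles, and is then invisible to that Laplacian. We therefore add a translation part to the connection, which gives such subgraphs non-zero weights. (With trivial linear part, weights of this kind occur in the determinantal random subgraphs of Kassel and L\'evy~\cite{KL}.) The main technical result of the paper is that these weights are linearly independent, on any surface. We prove it by reading normal coordinates from leading monomials, as is done for curves in~\cite{FG}. Our use of one anticommuting variable for each triangle resembles the coordinates of Penner and Zeitlin~\cite{PZ}.

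\medskip

Section~\ref{sec:prelim} collects the background. The module is defined, and the results are summarised, in Section~\ref{sec:def}. We show that it is well-defined in Section~\ref{sec:well}, and recover the critical group from it in Section~\ref{sec:orient}. Section~\ref{sec:weights} expands its order as a sum over subsurfaces, and Section~\ref{sec:enum} extracts the quasi-trees from that sum. Section~\ref{sec:alg} contains the algorithm. We end with an example and an open question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps and subsurfaces}

Throughout, $\Sigma$ is a closed connected surface, orientable or not, of Euler genus $k=2-\chi(\Sigma)$. Let $S$ be obtained from $\Sigma$ by removing an open disc. Fix a closed interval $I_0\subset\partial S$ and a point $q$ in its interior. The group $\pi:=\pi_1(S,q)$ is free of rank $k$.

A map $\bG=(V,E)$ on $\Sigma$ is \emph{rooted} if it lies in $S$ and meets $\partial S$ exactly in $q$, which is one of its vertices. Any map can be rooted, by placing the removed disc in a corner of a face.

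A \emph{subsurface} is a compact surface $N\subseteq S$, not necessarily connected, with $N\cap\partial S=I_0$. Its \emph{root component} is the one containing $q$. Its \emph{frontier} is the closure of $\partial N-I_0$, and consists of one arc and some closed curves. We call $N$ \emph{essential} if none of these closed curves bounds a disc in $S$. All isotopies are isotopies of $S$ fixing $\partial S$.

For $A\subseteq E$, let $N(A)$ be a regular neighbourhood of the spanning subgraph $(V,A)$, regarded as a subsurface. Then $A$ is a \emph{spanning quasi-tree} if $\partial N(A)$ is connected, that is, if the frontier contains no closed curve. In that case $N(A)$ is essential. Given an indeterminate $z_e$ for each edge, we put $z^A:=\prod_{e\in A}z_e$ and
\[ Q(\bG;z):=\sum_{A\text{ a spanning quasi-tree}}z^A. \]

\subsection{The critical group of an orientable map}

We use the following description of $K(\bG)$. Here $\iota$ denotes the algebraic intersection number.

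\begin{theorem}[{\cite[Theorems~5.7 and~6.4]{MMN}}]\label{thm:mmn}
Let $\bG$ be a map on an oriented surface. Direct its edges, and let $c_1,\dots,c_h\in\ints^E$ be the fundamental cycles of a spanning tree. Then $K(\bG)$ is isomorphic to the cokernel of the matrix with entries $c_i\cdot c_j+\iota(c_i,c_j)$. Its order is the number of spanning quasi-trees of $\bG$.
\end{theorem}

In~\cite{MMN} this matrix is written $B^tB+I+D'$. There $B^tB+I$ is the Gram matrix of the fundamental cycles. The matrix $D'$ records the signed interlacements of the loops left when the tree is contracted, and these are the intersection numbers. The sign convention for $\iota$ is immaterial, as changing it transposes the matrix.

\subsection{Pfaffians}

Our rings are commutative and torsion-free. We work in the exterior algebra on a list of anticommuting variables $\xi_1,\dots,\xi_{2r}$, and write $\int F$ for the coefficient of $\xi_1\cdots\xi_{2r}$ in $F$. The \emph{matrix} of a $2$-form $\omega=\sum_{i<j}L_{ij}\xi_i\xi_j$ is the skew-symmetric matrix $L$, and $\Pf L=\int\exp\omega$.

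A \emph{column} is a vector $\by=(y_1,y_2)^t$ of two linear forms, and we put $\delta(\by):=y_1y_2$. The following rules are standard and are easily checked.
\begin{enumerate}
\item[(P1)] For any $2\times2$ matrix $M$ we have $\delta(M\by)=\det(M)\,\delta(\by)$ and $\delta(\by+M\by')\,\delta(\by')=\delta(\by)\,\delta(\by')$. In particular $\delta(-\by)=\delta(\by)$ and $\delta(\by)^2=0$.
\item[(P2)] A linear substitution of determinant $1$ does not change $\int F$.
\item[(P3)] If $\psi$ is a column of two consecutive variables and $\by$ does not involve them, then $\int\delta(\psi-\by)F=\int F|_{\psi=\by}$, where on the right the two variables are dropped from the list.
\end{enumerate}

\section{The definition of the critical module, and a summary of results}\label{sec:def}

Let $\eta$ be a vector of $2k$ anticommuting variables. For a ring $R$, let $\Aff(R)$ be the group of pairs $g=(M,C)$, where $M\in\SL_2(R)$ and $C$ is a $2\times2k$ matrix over $R$, with product $(M,C)(M',C')=(MM',MC'+C)$. It acts on columns by $g\by:=M\by+C\eta$. Note that
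\begin{equation}\label{eq:affine}
g\by-g\by'=M(\by-\by'),\qquad\text{and so}\qquad\delta(g\by-g\by')=\delta(\by-\by').
\end{equation}

A \emph{coefficient system} over $R$ consists of a homomorphism $\rho:\pi\to\Aff(R)$ and a $2$-form $\Omega$ in the variables $\eta$. We abbreviate $\rho(\gamma)\by$ to $\gamma\by$. As $\pi$ is free, there is a universal coefficient system. Its ring $R_\Sigma$ is generated over $\ints$ by the coefficients of $\Omega$ and the entries of $k$ pairs $(M_i,C_i)$, one for each member of a basis of $\pi$, subject only to $\det M_i=1$. Every coefficient system over $R$ is the image of the universal one under a unique ring homomorphism $R_\Sigma\to R$. In particular, $R_\Sigma$ does not depend on the basis. Unless we say otherwise, the universal system is the one in use.

By a \emph{drawn graph} we mean a finite graph $H$, with a root vertex, together with a continuous function $H\to S$ sending the root to $q$. We also call the root $q$. Every spanning subgraph of a rooted map is a drawn graph.

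\begin{definition}
Let $H$ be a drawn graph. Direct its edges, and choose for each vertex $v$ a path $r_v$ in $S$ from $q$ to $v$, with $r_q$ constant. For $v\neq q$ let $\psi_v=(\psi_{v,1},\psi_{v,2})^t$ be a column of new variables, and put $\psi_q=0$. For an edge $e$ directed from $u$ to $v$, put
\[ \gamma_e:=r_u\,e\,r_v^{-1}\in\pi,\qquad \omega_e:=\delta(\psi_u-\gamma_e\psi_v). \]
The \emph{Laplacian} $L(H;z)$ is the matrix of the $2$-form $\Omega+\sum_ez_e\omega_e$, where the pairs $\psi_v$ are listed first and $\eta$ last. We write $L(H)$ when every $z_e$ is $1$.
\end{definition}

\begin{definition}
The \emph{critical module} $\cK(\bG)$ of a rooted map $\bG$ is the cokernel of $L(\bG)$ over $R_\Sigma$.
\end{definition}

If a module is presented by a square matrix, then the ideal generated by the determinant depends only on the module; it is the zeroth Fitting ideal~\cite[Section~20.2]{Eis}. An \emph{order} of $\cK(\bG)$ is an element of $R_\Sigma$ whose square generates this ideal. The square root accounts for the doubling in part~(2) of our main theorem.

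\begin{theorem}\label{thm:main}
Let $\Sigma$ be any closed connected surface, and let $k$ be its Euler genus.
\begin{enumerate}
\item For every rooted map $\bG$ on $\Sigma$, the module $\cK(\bG)$ is well-defined up to isomorphism, and its orders are exactly $\pm\Pf L(\bG)$.
\item If $\Sigma$ is orientable, there is a ring homomorphism $R_\Sigma\to\ints$ such that, for every rooted map $\bG$ on $\Sigma$,
\[ \cK(\bG)\otimes_{R_\Sigma}\ints\cong K(\bG)\oplus K(\bG). \]
\item There is an additive map $\Lambda:R_\Sigma\to\ints$ such that, for every rooted map $\bG$ on $\Sigma$,
\[ \Lambda\bigl(\Pf L(\bG;z)\bigr)=Q(\bG;z), \]
where $\Lambda$ is applied to each coefficient. In particular, if $f$ is an order of $\cK(\bG)$, then $\bG$ has exactly $|\Lambda(f)|$ spanning quasi-trees.
\item If $k\geq1$, the number of spanning quasi-trees of a map on $\Sigma$ with $m$ edges can be computed in time $m^{O(k)}$.
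\end{enumerate}
\end{theorem}

The proof yields several finer statements.
\begin{itemize}
\item The Pfaffian is a sum over spanning subgraphs, and each term depends only on the isotopy class of a subsurface. (See Section~\ref{sec:weights}.)
\item The terms belonging to distinct classes of essential subsurfaces are linearly independent. (See Lemma~\ref{lem:normal} and Proposition~\ref{prop:lead}.)
\item The Pfaffian determines how many spanning subgraphs lie in each essential isotopy class. This appears to be new for orientable surfaces as well. (See Theorem~\ref{thm:classes}.)
\item On a fixed surface, quasi-trees can be counted with weights, counted by genus, and sampled uniformly, in polynomial time. (See Theorem~\ref{thm:alg} and Remark~\ref{rem:sample}.)
\end{itemize}

We stress that $\cK(\bG)$ is in general not a finite group. It is attached to a rooted map as drawn in $S$, and we do not claim that different roots give isomorphic modules. Parts~(2) and~(3) hold for every choice of root.

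\section{The module is well-defined}\label{sec:well}

The two lemmas of this section prove Theorem~\ref{thm:main}(1).

\begin{lemma}\label{lem:gauge}
Let $H$ be a drawn graph. The forms $\omega_e$ do not depend on the directions of the edges. The forms arising from two choices of the paths $r_v$ differ by a substitution of determinant $1$ that fixes $\eta$. Hence the Pfaffian and the cokernel of $L(H;z)$ are independent of both choices.
\end{lemma}

\begin{proof}
By~\eqref{eq:affine} and (P1), $\delta(\psi_u-\gamma_e\psi_v)=\delta(\psi_v-\gamma_e^{-1}\psi_u)$, which is the first statement. A second choice of paths has the form $\lambda_vr_v$, with $\lambda_v\in\pi$ and $\lambda_q=1$, and it replaces $\gamma_e$ by $\lambda_u\gamma_e\lambda_v^{-1}$. Substituting $\lambda_v\psi_v$ for $\psi_v$, for all $v$, turns the new form of $e$ into $\delta(\lambda_u\psi_u-\lambda_u\gamma_e\psi_v)=\omega_e$. This substitution fixes $\eta$ and is block triangular, with diagonal blocks of determinant $1$. So the two Laplacians are congruent by a matrix of determinant $1$.
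\end{proof}

\begin{lemma}
The orders of $\cK(\bG)$ are $\pm\Pf L(\bG)$.
\end{lemma}

\begin{proof}
The ring $R_\Sigma$ is an integral domain, being the coordinate ring over $\ints$ of the product of $\SL_2^k$ and an affine space. The substitution
\[ M_i=\begin{pmatrix}1&a_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b_i&1\end{pmatrix}\begin{pmatrix}1&c_i\\0&1\end{pmatrix} \]
maps it to a polynomial ring over $\ints$. This map becomes an isomorphism when the lower left entries $b_i$ of the $M_i$ are inverted, so it is injective. Hence the only units of $R_\Sigma$ are $\pm1$. As $\det L(\bG)=(\Pf L(\bG))^2$, an element $f$ is an order exactly when $f^2=\pm(\Pf L(\bG))^2$. In a polynomial ring over $\ints$ this forces $f=\pm\Pf L(\bG)$.
\end{proof}

\section{Connections with the critical group}\label{sec:orient}

The critical group arises from a coefficient system whose linear part is trivial.

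\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Orient $\Sigma$. Let $\varphi:\pi\to H_1(S;\ints)\cong\ints^k$ be the abelianisation, and let $J$ be the matrix of the intersection form, which is unimodular. Split $\eta$ into two vectors $\alpha$ and $\beta$ of length $k$. Define a coefficient system over $\ints$, and hence a homomorphism $R_\Sigma\to\ints$, by
\[ \gamma\by:=\by+\bigl(\varphi(\gamma)\cdot\alpha,\ \varphi(\gamma)\cdot\beta\bigr)^t,\qquad \Omega:=\sum_{i,j}(J^{-1})_{ij}\,\alpha_i\beta_j. \]

Let $\partial$ be the signed incidence matrix of $\bG$ with the row of $q$ deleted, let $\Phi$ be the matrix with columns $\varphi(\gamma_e)$, and put $D:=(\partial^t\mid-\Phi^t)$. Reorder the variables so that the $\psi_{v,1}$ and $\alpha$ come first, followed by the $\psi_{v,2}$ and $\beta$. The Laplacian becomes
\[ \begin{pmatrix}0&X\\-X^t&0\end{pmatrix},\qquad\text{where}\qquad X=D^tD+\begin{pmatrix}0&0\\0&J^{-1}\end{pmatrix}. \]
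Since $X$ and $X^t$ have isomorphic cokernels, it is enough to show that the cokernel of $X$ is $K(\bG)$.

Passing to the Schur complement of a unimodular block preserves the cokernel. Consider
\[ Y=\begin{pmatrix}I&\partial^t&-\Phi^t\\-\partial&0&0\\\Phi&0&J^{-1}\end{pmatrix}. \]
The Schur complement of $I$ in $Y$ is $X$. The Schur complement of $J^{-1}$ is $\bigl(\begin{smallmatrix}F&\partial^t\\-\partial&0\end{smallmatrix}\bigr)$, where $F=I+\Phi^tJ\Phi$. Let $T$ be a spanning tree, and let $Z$ be the matrix whose columns are its fundamental cycles. These cycles and the edges of $T$ form a basis of $\ints^E$. As $\partial Z=0$, in this basis the last Schur complement is
\[ \begin{pmatrix}Z^tFZ&*&0\\ *&*&\partial_T^t\\0&-\partial_T&0\end{pmatrix}, \]
where $\partial_T$ is the unimodular matrix formed by the columns of $\partial$ indexed by $T$. Row and column operations using the two unimodular blocks clear the starred entries and leave $Z^tFZ$ unchanged. Finally, $\Phi c$ is the homology class of the cycle $c$, so $Z^tFZ$ is the matrix of Theorem~\ref{thm:mmn}.
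\end{proof}

This homomorphism sends $\Pf L(\bG)$ to $\pm|K(\bG)|$. So the unweighted count on an orientable surface needs only one evaluation of the Pfaffian. On other surfaces we have to examine its terms.

\section{Weights of subsurfaces}\label{sec:weights}

The \emph{weight} of a drawn graph $H$ is
\[ w(H):=\int\exp(\Omega)\prod_{e\in E(H)}\omega_e. \]
By Lemma~\ref{lem:gauge} and (P2) it involves no choices, and it is unchanged by homotopies of the drawing that fix the root. The forms $\omega_e$ commute and square to zero, so $\exp(\sum_ez_e\omega_e)=\prod_e(1+z_e\omega_e)$. Therefore
\begin{equation}\label{eq:expand}
\Pf L(H;z)=\sum_{A\subseteq E(H)}z^A\,w\bigl((V(H),A)\bigr).
\end{equation}

\begin{lemma}\label{lem:basis}
Let $H_0,\dots,H_c$ be the components of a drawn graph $H$. Choose a vertex $v_i$ in each, with $v_0=q$. Let $\gamma_{i,1},\dots,\gamma_{i,h_i}\in\pi$ be the images, transported along $r_{v_i}$, of any free basis of $\pi_1(H_i,v_i)$. Then
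\[ w(H)=\int\exp(\Omega)\prod_{i=0}^c\prod_{j=1}^{h_i}\delta(\psi_{v_i}-\gamma_{i,j}\psi_{v_i}), \]
where the variables are now $\psi_{v_1},\dots,\psi_{v_c}$ and $\eta$.
\end{lemma}

\begin{proof}
Choose a spanning tree of each $H_i$. For $v$ in $H_i$, let $r_v$ be $r_{v_i}$ followed by the tree path to $v$. A tree edge $uv$ then has $\omega_e=\delta(\psi_u-\psi_v)$. Applying (P3) to the tree edges, working inwards from the leaves, replaces each $\psi_v$ by the appropriate $\psi_{v_i}$. This proves the formula for the basis given by the remaining edges.

By Nielsen's theorem~\cite[Chapter~I]{LS}, any two bases of a free group of finite rank are related by permuting members, inverting a member, and replacing a member by its product with another. Permutations do not affect the formula, and neither does inversion, by~\eqref{eq:affine}. If $M$ is the linear part of $\rho(\gamma)$, then
\[ \psi-\gamma\gamma'\psi=(\psi-\gamma\psi)+M(\psi-\gamma'\psi). \]
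So (P1) gives $\delta(\psi-\gamma\gamma'\psi)\,\delta(\psi-\gamma'\psi)=\delta(\psi-\gamma\psi)\,\delta(\psi-\gamma'\psi)$, which deals with the third move.
\end{proof}

For a subsurface $N$, put $w(N):=w(H)$, where $H\subset N$ is any graph with vertex $q$ onto which $N$ deformation retracts. The formula of Lemma~\ref{lem:basis} refers only to the fundamental groups of the components of $N$. So $w(N)$ is independent of $H$ and depends only on the isotopy class of $N$.

\begin{lemma}\label{lem:vanish}
If $N$ is not essential, then $w(N)=0$.
\end{lemma}

\begin{proof}
Choose an innermost disc $B$ bounded by a closed curve of the frontier. Then either $B$ is a component of $N$, or $B\cap N=\partial B$.

In the first case $B$ is not the root component. Its variables $\psi_{v_i}$ do not occur in the integrand of Lemma~\ref{lem:basis}, so the weight is zero.

In the second case $\partial B$ is a boundary circle of a component $N_i$. This component has another boundary circle, since otherwise $N_i\cup B$ would be a closed surface inside $S$. Hence $\partial B$ is represented by a member of a free basis of $\pi_1(N_i)$. Its image in $\pi$ is trivial, so the integrand has the factor $\delta(0)=0$.
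\end{proof}

For a rooted map, Equation~\eqref{eq:expand} now reads
\begin{equation}\label{eq:essential}
\Pf L(\bG;z)=\sum_{\substack{A\subseteq E\\N(A)\text{ essential}}}z^A\,w(N(A)).
\end{equation}

\section{Enumerating quasi-trees and the order of the critical module}\label{sec:enum}

If $k=0$, the only essential subsurface is a disc, its weight is $1$, and $R_\Sigma=\ints$. In that case~\eqref{eq:essential} is the Matrix--Tree Theorem. From now on we assume that $k\geq1$. We first give coordinates for essential subsurfaces, and then construct a coefficient system in which the coordinates can be read from the weight.

Fix a point $p\in\partial S-I_0$. Present $S$ as a $(2k+1)$-gon in which $2k$ sides are glued in pairs, all corners are identified with $p$, and the last side becomes $\partial S$. Cut the polygon by diagonals into $2k-1$ triangles. The sides of the triangles lie on $3k-1$ \emph{arcs} $a_0,\dots,a_{3k-2}$, where $a_0=\partial S$. One side lies on $a_0$. Two sides, possibly of the same triangle, lie on each other arc, and we call them its \emph{first} and \emph{second} sides. Number the sides of each triangle $1,2,3$.

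A vector $n=(n_0,\dots,n_{3k-2})$ of non-negative integers is \emph{admissible} if $n_0\leq1$ and, in each triangle, the entries $l_1,l_2,l_3$ belonging to the three sides satisfy the weak triangle inequalities. Given such an $n$, mark $2n_i$ points on $a_i$, using the ends of $I_0$ if $i=0$. In each triangle join the points by disjoint segments, with $l_1+l_2-l_3$ segments cutting off the corner between sides $1$ and $2$, and similarly at the other corners. Colour the resulting regions alternately, with the corners white. This is consistent, within triangles and across arcs, because each side carries an even number of points. Let $N_n$ be the closure of the black part, together with a small half-disc on $I_0$ if $n_0=0$.

Apart from this half-disc, $N_n$ meets $a_i$ in $n_i$ \emph{intervals}, and meets each triangle in \emph{pieces} of two kinds. A \emph{strip} lies between two consecutive segments at a corner, and meets two different sides, in one interval each. A \emph{tripod} is a black central region. It occurs exactly when $l_1+l_2+l_3$ is odd, and it meets each of the three sides in one interval. Each triangle contains at most one tripod.

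\begin{lemma}\label{lem:normal}
Every essential subsurface $N$ is isotopic to $N_n$ for some admissible $n$.
\end{lemma}

\begin{proof}
Isotope $N$ so that its frontier is transverse to the arcs and meets them as few times as possible. As $N$ is essential, no closed curve of the frontier lies inside a triangle. Suppose that a segment of the frontier within a triangle has both ends on the same side, and choose an innermost one on that side. If the side does not lie on $a_0$, pushing the segment across it removes two intersections, which is impossible. If the side lies on $a_0$, then the segment is the whole arc of the frontier, and the root component is a half-disc on $I_0$. In that case we set the half-disc aside.

Every remaining segment cuts off a corner. Since $p\notin N$, each arc $a_i$ carries an even number $2n_i$ of their ends. These numbers determine how many segments there are at each corner, so $n$ is admissible and $N$ is isotopic to $N_n$.
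\end{proof}

Let $\Theta$ be the graph with a node in the centre of each triangle, a node in the interior of each arc, and a \emph{link} for each side $s$ of each triangle, directed from the triangle to the arc on which $s$ lies. We take $q$ as the node on $a_0$. The inclusion of $\Theta$ in $S$ is a homotopy equivalence. So an element $g_s\in\Aff(R)$ for each link defines a homomorphism $\rho:\pi\to\Aff(R)$, by multiplication along closed walks, with $g_s^{-1}$ used for a link traversed backwards.

We take $R=\ints[x_0^{\pm1},\dots,x_{3k-2}^{\pm1}]$, and name the $2k$ variables of $\eta$ as $\eta_0$ and one variable $\eta_t$ for each triangle $t$. Put
\[ u_1=\begin{pmatrix}1\\0\end{pmatrix},\quad u_2=\begin{pmatrix}0\\1\end{pmatrix},\quad u_3=\begin{pmatrix}1\\1\end{pmatrix}, \]
and choose integer vectors $u_j'$ with $\det(u_j,u_j')=1$. Let $s$ be side number $j$ of the triangle $t$. Put $\mathbf b_s=(0,\eta_t)^t$ if $j=1$, and $\mathbf b_s=0$ otherwise. Define
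\[ g_s\by:=\mathbf b_s+\begin{cases}
x_iy_1u_j+x_i^{-1}y_2u_j'&\text{if $s$ is the first side on $a_i$, with $i\neq0$,}\\
y_2u_j-y_1u_j'&\text{if $s$ is the second side on $a_i$, with $i\neq0$,}\\
\by+x_0\eta_0u_j&\text{if $s$ lies on $a_0$.}
\end{cases} \]
Each linear part has determinant $1$. Let $\Omega$ be the $2$-form whose matrix has every entry above the diagonal equal to $1$. Every principal submatrix of even order has the same shape, and has Pfaffian $1$ by expansion along the first row. We call this the \emph{triangle system}, and write $W_n\in R$ for the weight of $N_n$ in it.

The next proposition is the heart of the paper. Exponent vectors are compared coordinatewise.

\begin{proposition}\label{prop:lead}
For every admissible $n$, the coefficient of $x^n$ in $W_n$ is $\pm1$, and every monomial $x^{n'}$ occurring in $W_n$ has $n'\leq n$.
\end{proposition}

\begin{proof}
Let $H_n$ be the graph with a vertex in each piece, a vertex in each interval, and an edge from each piece to each interval on its boundary, one for each side that the piece meets. Its root is $q$, which is an isolated vertex if $n_0=0$. Then $N_n$ deformation retracts onto $H_n$, and the inclusion of $H_n$ in $S$ is homotopic, fixing $q$, to the evident graph homomorphism $H_n\to\Theta$.

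Choose the paths $r_v$ to be walks in $\Theta$, and let $h_v\in\Aff(R)$ be the product along $r_v$. An edge $e$ from a piece $P$ to an interval $I$, lying over the link $s$, has $\rho(\gamma_e)=h_Pg_sh_I^{-1}$. Substituting $h_v\psi_v$ for each $\psi_v$ turns $\omega_e$ into $\delta(\psi_P-\by_{I,s})$, where $\by_{I,s}:=g_s\psi_I$. Now use (P3) to eliminate each $\psi_P$. We obtain
\begin{equation}\label{eq:pieces}
W_n=\int\exp(\Omega)\prod_{\text{strips}}\delta(\by-\by')\prod_{\text{tripods}}\delta(\by_1-\by_2)\,\delta(\by_1-\by_3).
\end{equation}
Here $\by,\by'$ are the two columns $\by_{I,s}$ of a strip, and $\by_1,\by_2,\by_3$ are the three columns of a tripod, indexed by the numbers of their sides.

Expand~\eqref{eq:pieces}. A term contributes only if it uses every variable exactly once. Let $I$ be an interval on $a_i$, with $i\neq0$. Each of $\psi_{I,1}$ and $\psi_{I,2}$ is supplied either by the first side on $a_i$ or by the second. When supplied by the first side, $\psi_{I,1}$ brings a factor $x_i$ and $\psi_{I,2}$ brings a factor $x_i^{-1}$. There is no other source of $x_i$. So the exponent of $x_i$ is at most $n_i$. Equality holds exactly when every $\psi_{I,1}$ is supplied by the first side and every $\psi_{I,2}$ by the second. Similarly, $x_0$ occurs only as the coefficient of $\eta_0$ in the piece that meets $I_0$. Its exponent is at most $n_0$, and when $n_0=1$ equality holds exactly when that piece supplies $\eta_0$. This proves the second assertion.

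It also shows how to find the coefficient of $x^n$. We replace each column $\by_{I,s}$ by
\[ \xi_{I,s}\,u_j+\mathbf b_s, \]
where $j$ is the number of $s$, and $\xi_{I,s}$ is $\psi_{I,1}$, $\psi_{I,2}$ or $\eta_0$ according as $s$ is a first side, a second side or the side on $a_0$. We then keep the terms in which each piece supplies all of its own variables $\xi_{I,s}$. These variables are distinct, and they include all the variables $\psi$ that remain in~\eqref{eq:pieces}.

The factor of a strip has degree two, so it supplies its two variables $\xi$ and nothing else. If the strip meets sides $j$ and $j'$, the coefficient is $\pm\det(u_j,u_{j'})=\pm1$. For a tripod in the triangle $t$, the three columns are $(\xi_1,\eta_t)^t$, $(0,\xi_2)^t$ and $(\xi_3,\xi_3)^t$. Its factor is
\[ \xi_1(\eta_t-\xi_2)(\xi_1-\xi_3)(\eta_t-\xi_3)=\xi_1\xi_2\xi_3\eta_t. \]
Different tripods lie in different triangles. So the product over all pieces is, up to sign, a single monomial of even degree that contains every variable $\psi$. The variables missing from it are an even number of the variables $\eta$. The coefficient of their product in $\exp(\Omega)$ is $1$, by the choice of $\Omega$. Hence the coefficient of $x^n$ is $\pm1$.
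\end{proof}

In particular $W_n\neq0$, so each $N_n$ is essential by Lemma~\ref{lem:vanish}. Also $W_n$ determines $n$, so distinct admissible vectors give non-isotopic subsurfaces. Together with Lemma~\ref{lem:normal}, this shows that the admissible vectors index the isotopy classes of essential subsurfaces. Let $Z_n(z)$ be the sum of $z^A$ over all $A\subseteq E$ for which $N(A)$ is isotopic to $N_n$. In the triangle system,~\eqref{eq:essential} becomes
\begin{equation}\label{eq:triangular}
\Pf L(\bG;z)=\sum_{n\text{ admissible}}Z_n(z)\,W_n.
\end{equation}

\begin{theorem}\label{thm:classes}
Let $\phi$ be any integer-valued function on the isotopy classes of essential subsurfaces. There is an additive map $\Lambda_\phi:R_\Sigma\to\ints$ such that, for every rooted map $\bG$ on $\Sigma$,
\[ \Lambda_\phi\bigl(\Pf L(\bG;z)\bigr)=\sum_{\substack{A\subseteq E\\N(A)\text{ essential}}}\phi(N(A))\,z^A. \]
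\end{theorem}

\begin{proof}
We define an additive map $\lambda:R\to\ints$ on monomials. If $n$ is not admissible, put $\lambda(x^n)=0$. For admissible $n$, proceed by induction on $|n|:=\sum_in_i\geq0$. By Proposition~\ref{prop:lead}, $\lambda$ is already defined on every monomial of $W_n$ other than $x^n$, and $x^n$ has coefficient $\pm1$. So exactly one integer value of $\lambda(x^n)$ gives $\lambda(W_n)=\phi(N_n)$. Let $\Lambda_\phi$ be the composite of $\lambda$ with the homomorphism $R_\Sigma\to R$ given by the triangle system. The result follows from~\eqref{eq:triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For $k=0$ take $\Lambda$ to be the identity. Otherwise take $\Lambda=\Lambda_\phi$, where $\phi(N)$ is $1$ if $\partial N$ is connected and $0$ if it is not. Every spanning quasi-tree has an essential neighbourhood, so the sum in Theorem~\ref{thm:classes} is $Q(\bG;z)$. The statement about orders follows from part~(1).
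\end{proof}

\section{Counting in polynomial time}\label{sec:alg}

Maps are given as signed rotation systems. The following theorem contains Theorem~\ref{thm:main}(4).

\begin{theorem}\label{thm:alg}
There is an algorithm that, given a map $\bG$ with $m\geq2$ edges and Euler genus $k\geq1$, and rational edge weights $z$, computes $Q(\bG;z)$. Its running time is $m^{O(k)}$ times a polynomial in the length of the weights.
\end{theorem}

\begin{proof}
Note that $k\leq m$. Root $\bG$ at any corner. We begin with a tree--cotree decomposition, as in~\cite{Epp}. Choose a spanning tree $T$, and then a spanning tree $T^*$ of the dual that uses no edge of $T$. By Euler's formula, a set $X$ of $k$ edges is left over. The complement of $T\cup X$ in $\Sigma$ is an open disc, and it contains the disc that was removed to form $S$. Take the paths $r_v$ in $T$. Then $\gamma_e=1$ for $e\in T$, and the $\gamma_e$ with $e\in X$ form a basis of $\pi$.

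Arcs based at $p$ and dual to the edges of $X$ cut $S$ into a $(2k+1)$-gon. Its gluing is read from the twists of these edges and from the order of their ends around $T$. Triangulate this polygon in any way, and use the resulting triangle system.

An edge of $T^*$ crosses the disc complementary to $T\cup X$. It is therefore homotopic in $S$ to the part of the boundary walk of $T\cup X$ that lies between its ends and avoids the root corner. So each $\gamma_e$ is an explicit word of length at most $2k$ in the basis. Each member of the basis is a walk in $\Theta$ using every link at most twice. Hence the exponents in the entries of $L(\bG;z)$ are $O(k)$ in absolute value. This matrix has $O(m)$ rows, so the exponents in $P:=\Pf L(\bG;z)$ are bounded in absolute value by some $d=O(km)$.

We compute the Laurent polynomial $P$ by interpolation from its values on $\{1,\dots,2d+1\}^{3k-1}$. There are $m^{O(k)}$ values. Each is the Pfaffian of a rational matrix of polynomial size, and is found in polynomial time by Gaussian elimination.

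Next we claim that $Z_n(z)\neq0$ implies $n_i\leq d$ for all $i$. Among the vectors $n'\geq n$ with $Z_{n'}(z)\neq0$, choose a maximal one. By~\eqref{eq:triangular} and Proposition~\ref{prop:lead}, the coefficient of $x^{n'}$ in $P$ is $\pm Z_{n'}(z)$. So $n_i\leq n_i'\leq d$, as claimed.

There are $m^{O(k)}$ admissible vectors within this bound. For each of them, the graph $H_n$ from the proof of Proposition~\ref{prop:lead} has $O(kd)$ vertices and edges. Give all of its edges the same weight $\zeta$. By~\eqref{eq:expand}, $W_n$ is the coefficient of $\zeta^{|E(H_n)|}$ in the Pfaffian of its Laplacian. So $W_n$ can also be found by interpolation in time $m^{O(k)}$.

Now go through these vectors in order of decreasing $|n|$. When $n$ is reached, Proposition~\ref{prop:lead} shows that the coefficient of $x^n$ in what remains of $P$ is $Z_n(z)$ times the coefficient $\pm1$ of $x^n$ in $W_n$. Record $Z_n(z)$, and subtract $Z_n(z)W_n$. Every remainder is a partial sum of~\eqref{eq:triangular}, so its coefficients have polynomial length. Finally, trace the $O(kd)$ segments of the frontier of each $N_n$ to decide whether $\partial N_n$ is connected, and add up the $Z_n(z)$ for which it is.
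\end{proof}

\begin{remark}\label{rem:sample}
The algorithm finds every $Z_n(z)$. Since the genus and orientability of $N_n$ are easily computed from $n$, it counts the quasi-trees of each topological type. It also counts the quasi-trees that contain a given set $F$ and avoid a given set $F'$ disjoint from $F$. To do so, put $z_e=\zeta$ on $F$, $z_e=0$ on $F'$ and $z_e=1$ elsewhere, and interpolate to find the coefficient of $\zeta^{|F|}$. Deciding the edges one at a time with the resulting conditional probabilities gives a uniformly random spanning quasi-tree in expected time $m^{O(k)}$.
\end{remark}

\section{An example and an open question}\label{sec:example}

Let $\Sigma$ be the projective plane, so that $S$ is a M\"obius band and $\pi$ has one generator $\gamma$. Here it is convenient to use the coefficient system over $\ints[x^{\pm1},y]$ given by
\[ \gamma\psi=\diag(x,x^{-1})\,\psi+(y\eta_1,\eta_2)^t,\qquad\Omega=\eta_1\eta_2. \]
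By Lemma~\ref{lem:basis}, the weight of an essential subsurface is a product over its components. The root component contributes $1$ if it is a disc, $y$ if it is a M\"obius band, and $y(2+x+x^{-1})$ if it is an annulus. Any other component contributes $2-x-x^{-1}$ if it is a M\"obius band, and $2-x^2-x^{-2}$ if it is an annulus. If the root component is a M\"obius band, there is no other component. So, for a polynomial $f(x,y)$, we may take
\[ \Lambda(f)=f(1,0)+f(-1,1)-f(-1,0). \]

Let $\bG$ be $K_4$, embedded with three quadrilateral faces, so that all of its triangles are one-sided. The essential spanning subgraphs are the $16$ spanning trees, the triangle avoiding $q$, the $12$ sets of four edges that contain a triangle, and the boundary of the face holding the removed disc. Hence
\[ \Pf L(\bG)=16+(2-x-x^{-1})+12y+y(2+x+x^{-1}), \]
and $\Lambda$ returns the $16+12=28$ spanning quasi-trees.

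The lift of~\cite{DK,Whi} adjoins a new element to each quasi-tree of odd size. For this map it gives the $28$ bases of the dual of the Fano matroid, which is not regular. The one-vertex maps of~\cite{DJY} are pseudo-orientable, and pseudo-orientable maps have regular lifts~\cite{DK}. So $\bG$ lies outside all three classes mentioned in the introduction. Adding twisted loops at a vertex gives such a map on every non-orientable surface, since regularity of the lift is preserved by deleting those loops.

\medskip

By the \#P-completeness theorem of~\cite{Whi}, the running time in Theorem~\ref{thm:alg} cannot be made polynomial in both $m$ and $k$ unless $\mathrm{FP}=\#\mathrm{P}$. We have not determined whether the exponent of $m$ must grow with $k$. In the example, $\Lambda$ is a combination of three evaluations, and on an orientable surface one evaluation suffices. It would be interesting to know whether a number of evaluations bounded in terms of $k$ suffices on every surface, and more generally whether spanning quasi-trees can be counted in time $f(k)\,m^{O(1)}$ for some function $f$.

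\end{document}
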